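# Rigidity of arithmetic progression topologies beyond cofinite support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved that the topologies interpolating between the Golomb and Kirch topologies are rigid when only finitely many primes are omitted. We show that infinitely many primes may be omitted, provided they occupy $o(\pi(y))$ residue classes modulo $\prod_{p\le y}p$ along some sequence of $y$. This threshold is sharp. In the same range, the homeomorphism type of the space determines all its exponents. For squarefree moduli, we show that half of all primes can be omitted without losing rigidity. On the other hand, an infinite support of density zero never gives a rigid space.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$, and let $\mathbb P$ be the set of primes. A *height function* $e\colon\mathbb P\to\mathbb N_0\cup\{\infty\}$ defines a space $X_e$ on $\mathbb N$ with subbasis
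$$a+p^k\mathbb N_0\qquad(a\in\mathbb N,\ p\in\mathbb P,\ p\nmid a,\ k\in\mathbb N_0,\ k\le e(p)).$$
Its *support* is $S=S_e=\{p:e(p)>0\}$. We always put $T=\mathbb P\setminus S$. We write $X_{S,1}$ and $X_{S,\infty}$ for the spaces with support $S$ and constant height $1$ or $\infty$ on $S$.

A space is *rigid* if the identity is its only self-homeomorphism. Densities of sets of primes are relative to the prime-counting function $\pi$.

### Previous results

Banakh, Spirito and Turek [1] proved that the Golomb space $X_{\mathbb P,\infty}$ is rigid. Banakh, Stelmakh and Turek [2] proved the same for the Kirch space $X_{\mathbb P,1}$. The strongest previous result is due to Meng [5]:

> If $T$ is finite, then $X_e$ is rigid.

Meng also treated finite supports, constructed a set $S$ of density one for which $X_{S,1}$ is not rigid, and asked for which infinite, coinfinite $S$ the space $X_{S,1}$ is rigid. To my knowledge, no rigid $X_e$ with both $S$ and $T$ infinite was known.

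### New results

Put $P(y)=\prod_{p\le y}p$, and let $\nu_T(y)$ be the number of residue classes modulo $P(y)$ that meet $T$. Distinct primes up to $y$ are incongruent modulo $P(y)$, so
$$|T\cap[1,y]|\le\nu_T(y)\le|T|.\tag{1}$$
Meng's hypothesis therefore says exactly that $\nu_T$ is bounded. Our main theorem weakens this hypothesis and strengthens the conclusion.

**Theorem A.** *Let $e$ be a height function with*
$$\liminf_{y\to\infty}\frac{\nu_T(y)}{\pi(y)}=0.\tag{2}$$
*Then $X_e$ is rigid. More precisely, if $e'$ is any height function and $h\colon X_{e'}\to X_e$ is a homeomorphism, then $e'=e$ and $h$ is the identity.*

Many infinite sets satisfy (2).

* If $T=\{t_1,t_2,\dots\}$ with $t_n\equiv1\pmod{(n^2)!}$, then $\nu_T(y)\le\sqrt y+1$.
* Every infinite set of primes has an infinite subset satisfying (2). Choose nested infinite subsets $A_j$, each within one class modulo $P(2^j)$, and distinct primes $t_j\in A_j$. Then $T=\{t_j\}$ has $\nu_T(2^j)\le j$.
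* Given any $\varepsilon(x)\to0$, we can have $|T\cap[1,x]|\ge\varepsilon(x)\pi(x)$ for arbitrarily large $x$. Take $T=\bigcup_j\{p\le x_j:p\equiv1\bmod P(y_j)\}$, where $y_1<x_1<y_2<\cdots$ grows fast enough, and note that $\nu_T(y_{j+1})\le x_j+1$.

The threshold in (2) is optimal.

**Theorem B.**

1. *For every $\varepsilon\in(0,1)$ there is a set $T$ with $\nu_T(y)\le\varepsilon\pi(y)$ for all large $y$ such that $X_{S,\infty}$ has $2^{\aleph_0}$ self-homeomorphisms.*
2. *If $S$ is infinite and $T$ has positive upper density, then $X_{S,\infty}$ has $2^{\aleph_0}$ self-homeomorphisms.*

In height one, the setting of Meng's question, much larger sets can be omitted.

**Theorem C.** *Suppose a Dirichlet character $\chi$ satisfies $\chi(-1)=-1$ and $\chi(t)=1$ for all $t\in T$. If $\chi$ is quadratic, or if its modulus is not divisible by $8$, then $X_{S,1}$ is rigid.*

Thus $X_{S,1}$ is rigid whenever all primes of $T$ split in one imaginary quadratic field. An example is $S=\{2\}\cup\{p\equiv3\bmod4\}$, of density $1/2$. By Theorem B, $X_{S,\infty}$ is not rigid for this same $S$.

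Call an infinite set $S$ *flexible* if $X_e$ has $2^{\aleph_0}$ self-homeomorphisms for every $e$ with support $S$.

**Theorem D.**

1. *An infinite set $S$ is flexible if $\liminf_{x\to\infty}(\log\log x)^{-1}\sum_{p\in S,\,p\le x}1/p=0$. This includes every infinite set of density zero.*
2. *The flexible sets are comeagre and have full coin-tossing measure in $2^{\mathbb P}$.*
3. *For every nondecreasing unbounded $g\colon[1,\infty)\to[0,\infty)$, there is a flexible $S$ with $|T\cap[1,x]|\le g(x)$ for all $x$.*

Part 3 extends Meng's density-one nonrigidity to arbitrarily sparse $T$ and to all heights. It also shows that $\nu_T$ cannot be replaced by the counting function of $T$ in Theorem A.

Theorems A–D are unconditional. We do not characterize all rigid supports. For supports defined by congruences, we answer Meng's question conditionally.

**Theorem E.** *Assume Dickson's prime tuples conjecture. Let $\varnothing\ne R\subsetneq(\mathbb Z/N\mathbb Z)^\times$ and $T=\{p:p\bmod N\in R\}$. If $-1$ lies outside the subgroup generated by $R$, then $X_{S,1}$ is rigid. Otherwise $S$ is flexible. In particular, $1/2$ is the least density of such a support carrying a rigid space.*

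### Tools

For $A\subseteq\mathbb P$, let $\langle A\rangle$ be the monoid of positive integers all of whose prime factors lie in $A$. We use the theorems of Dirichlet, Chebotarev and Mertens, and the following three results.

* **Bounded gaps** [3, Corollary 3]. For $N\ge3$ there is $d>0$ such that $u$ and $u+d$ are both primes $\equiv1\pmod N$ for infinitely many $u$.
* **Brun–Titchmarsh** [6, Theorem 2]. For $x>q$, at most $2x/(\varphi(q)\log(x/q))$ primes $p\le x$ satisfy $p\equiv1\pmod q$.
* **Brun's sieve** [4, Theorems 2.2 and 2.5]. For each $k$ there are $c_k,C_k,u_k>0$ with the following property. Let $z\ge2$. For each prime $p\le z$, let $\Omega_p$ be a set of at most $\min(k,p-1)$ classes modulo $p$, and put $V=\prod_{p\le z}(1-|\Omega_p|/p)$. The number of integers in an interval of length $Y$ that avoid every $\Omega_p$ is at most $C_kYV$ if $Y\ge z$, and at least $c_kYV$ if $Y\ge z^{u_k}$.

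## 2. Recovering the primes from the topology

For $p\in S$, a *$p$-cell* is a set $\{n\in\mathbb N:n\equiv a\bmod p^k\}$ with $p\nmid a$ and $1\le k\le e(p)$. Cells are open.

If $S$ is finite, every subbasic neighbourhood of $\prod_{p\in S}p$ is a ray, so $X_e$ is not Hausdorff.

If $S$ is infinite, any two points lie in disjoint cells. The topology generated by the cells is then Hausdorff, so it contains the cofinite sets and equals the topology of $X_e$. The sets $\bigcap_{p\in J}C_p$, with $J\subseteq S$ finite and $C_p$ a $p$-cell, form a basis. The Chinese remainder theorem gives
$$\overline{\bigcap_{p\in J}C_p}=\bigcap_{p\in J}(C_p\cup p\mathbb N).\tag{3}$$

Put $U_p=\mathbb N\setminus p\mathbb N$. For $n\in U_p$, let $[n]_p$ be its image in $(\mathbb Z/p^{e(p)}\mathbb Z)^\times$, or in $\mathbb Z_p^\times$ if $e(p)=\infty$. Let $D_p$ be the topological monoid of these images. Write $D'_p$ for the same object formed with $e'$.

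For self-homeomorphisms, the next proposition is proved in [5, §4], using the filter method of [2] and the clopen-set argument of [1, 7]. We need it for two spaces, and give a shortened proof based on those ideas.

**Proposition 1.** *Let $S_e$ be infinite and let $h\colon X_{e'}\to X_e$ be a homeomorphism. There are a bijection $p\mapsto p'$ from $S_e$ to $S_{e'}$ and homeomorphisms $\theta_p\colon D'_{p'}\to D_p$ such that*
$$h(p'\mathbb N)=p\mathbb N,\qquad [h(n)]_p=\theta_p([n]_{p'})\quad\text{for }p'\nmid n.$$

*Proof.* Both spaces are Hausdorff, so $S_{e'}$ is infinite. Put $S^\sharp=\{p\in S:|D_p|>1\}$. This is $S\setminus\{2\}$ if $e(2)=1$, and $S$ otherwise.

*Step 1: hulls.* Let $E\subseteq\mathbb N$ be finite and nonempty. Its *hull* $\widehat E$ is the set of $z$ such that, for every neighbourhood $W$ of $z$, there are neighbourhoods $V_x$ of the points $x\in E$ with $\bigcap_x\overline{V_x}\subseteq\overline W$. Put $E_p=\{[x]_p:x\in E\cap U_p\}$. We claim that $z\in\widehat E$ if and only if
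$$|E_p|\ge2\ \text{ or }\ E_p=\{[z]_p\}\qquad\text{for every }p\in S^\sharp\text{ with }p\nmid z.\tag{4}$$

Assume (4), and let $z\in W=\bigcap_{p\in J}C_p$. For each $p\in J$, one of the following holds.

* $p\notin S^\sharp$. Then $\overline{C_p}=\mathbb N$.
* $|E_p|\ge2$. Then two points of $E$ lie in disjoint $p$-cells, whose closures meet in $p\mathbb N\subseteq\overline{C_p}$.
* $E_p=\{[z]_p\}$. Then $C_p$ is a neighbourhood of a point of $E$.

Intersecting these neighbourhoods over $p\in J$ and using (3) gives the required $V_x$.

Conversely, suppose (4) fails at $p$. Then $E_p\subseteq\{[a]_p\}$ for some $a\in U_p$ with $[a]_p\ne[z]_p$. Let $W$ be a $p$-cell containing $z$ but not $a$. Given basic neighbourhoods $V_x$, choose $n$ congruent to $a$ modulo a high power of $p$ and divisible by all other primes occurring in the $V_x$. By (3), $n\in\bigcap_x\overline{V_x}\setminus\overline W$. This proves the claim.

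*Step 2: the sets $p\mathbb N$.* For $p\in S^\sharp$ and $g\in D_p$, call
$$K(p,g)=p\mathbb N\cup\{n\in U_p:[n]_p=g\}$$
a *petal at $p$*. It misses some $p$-cell, so it contains $m\mathbb N$ only if $p\mid m$. Hence no petal contains another.

By (4), every hull other than $\mathbb N$ lies in a petal. Moreover, $K(p,[a]_p)$ is the hull of $\{a,p,2p,3p\}$. Indeed, $p,2p$ are distinct units modulo every odd prime $q\ne p$, and $p,3p$ are distinct units modulo $4$ when $p$ is odd. So the petals are exactly the maximal hulls other than $\mathbb N$.

Two distinct petals $K_1,K_2$ are at the same prime if and only if either $K_1\cup K_2=\mathbb N$, or some third petal $K_3$ satisfies
$$K_1\cap K_2=K_1\cap K_3=K_2\cap K_3.$$
Necessity is clear, according as $|D_p|=2$ or $|D_p|>2$. For sufficiency, suppose they are at primes $p\ne q$. Their union misses the intersection of a $p$-cell and a $q$-cell, so it is not $\mathbb N$. A petal $K_3$ at $p$ would give $p\mathbb N\subseteq K_2$, one at $q$ would give $q\mathbb N\subseteq K_1$, and one at a third prime would contain $pq\mathbb N$. All three are impossible.

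Distinct petals at $p$ intersect in $p\mathbb N$. The family $\{p\mathbb N:p\in S^\sharp\}$ is therefore determined by the topology. This gives the bijection $p\mapsto p'$ on $S^\sharp$.

*Step 3: the maps $\theta_p$.* Every $p$-cell is clopen in $U_p$. Conversely, let $\Omega$ be clopen in $U_p$ and let $x\in\Omega$. Taking the relative closure of a basic neighbourhood of $x$ and using (3), we find a $p$-cell $C\ni x$ and $b\in U_p$ with $C\cap b\mathbb N\subseteq\Omega$.

If there were $y\in C\setminus\Omega$, we would similarly find a $p$-cell $C_1\ni y$ and $b_1\in U_p$ with $C_1\cap b_1\mathbb N$ disjoint from $\Omega$. But $C\cap C_1\cap bb_1\mathbb N\ne\varnothing$. Hence $C\subseteq\Omega$.

Thus the clopen subsets of $U_p$ generate the topology pulled back from $D_p$. Identifying indistinguishable points of that topology yields $D_p$, so $h$ induces $\theta_p$.

*Step 4: the prime $2$.* By Step 3, $h$ is also a homeomorphism for the topologies $\tau^\sharp$ generated by the cells at primes of $S^\sharp$. If $e(2)\ne1$, then $\tau^\sharp$ is the original topology. If $e(2)=1$, the two topologies have different neighbourhood filters exactly at the odd numbers. Hence $e(2)=1$ if and only if $e'(2)=1$. In that case $h$ preserves parity, and we put $2'=2$. ∎

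## 3. Proof of Theorem A

Assume (2), and choose $y_j\to\infty$ with $\nu_T(y_j)=o(\pi(y_j))$. By (1), a set of primes of density $\delta>0$ has $(\delta+o(1))\pi(y_j)$ elements in $S\cap[1,y_j]$. In particular, $S$ meets every reduced residue class infinitely often, and Proposition 1 applies to $h$.

The plan is to prove that $h$ is multiplicative, using characters that are trivial on $T$ and have at least three local factors.

**Lemma 2.** *Let $\rho\ne1$ be a positive rational, and let $B$ exceed its numerator and denominator. There are a prime $\ell$, a finite set $J\subseteq S\cap(B,\infty)$ with $|J|\ge3$, and characters $\chi_p$ modulo $p$ of order $\ell$ for $p\in J$, such that every $\chi_p(\rho)\ne1$ and $\prod_{p\in J}\chi_p$ equals $1$ on $T$.*

*Proof.* Choose a prime $\ell$ such that $\rho$ is not an $\ell$-th power in $\mathbb Q$. Then $\mathbb Q(\zeta_\ell,\rho^{1/\ell})$ has degree $\ell(\ell-1)$. By Chebotarev's theorem, the primes $p\equiv1\pmod\ell$ modulo which $\rho$ is not an $\ell$-th power have density
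$$\frac1{\ell-1}-\frac1{\ell(\ell-1)}=\frac1\ell.$$
So for some $y=y_j$, the set $S\cap(B,y]$ contains three disjoint sets of $\nu_T(y)+1$ such primes. For each of these primes choose a character $\psi_p$ modulo $p$ of order $\ell$. Then $\psi_p(\rho)\ne1$.

Let $\mu_\ell$ be the group of $\ell$-th roots of unity. The functions $T\to\mu_\ell$ that depend only on the residue modulo $P(y)$ form an $\mathbb F_\ell$-vector space of dimension $\nu_T(y)$. This space contains each $\psi_p|_T$. Hence each of the three sets yields a nontrivial relation $\prod\psi_p^{a_p}=1$ on $T$, with $0\le a_p<\ell$. Multiply the three relations, and take $J=\{p:a_p\ne0\}$ and $\chi_p=\psi_p^{a_p}$. ∎

The last step of the next proof is a form of the classical argument that isotopic groups are isomorphic.

**Lemma 3.** *For all $a,b\in\mathbb N$, we have $h(ab)h(1)=h(a)h(b)$.*

*Proof.* Suppose that $\rho=h(ab)h(1)/(h(a)h(b))\ne1$. Apply Lemma 2 with $B>h(ab)h(1)h(a)h(b)$, and put $\chi=\prod_{p\in J}\chi_p$. For $p\in J$ we have $p\nmid h(ab)$, so $p'\nmid ab$. On the topological monoid $\Delta=\prod_{p\in J}D'_{p'}$ define
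$$f(x)=\prod_{p\in J}\chi_p(\theta_p(x_p)),\qquad H=f^{-1}(1).$$

We claim that $H$ is a submonoid. Let $A=\{r\in\mathbb P:\chi(r)=1\}$. Then $A\supseteq T$ and $A\cap J=\varnothing$. Thus $\langle A\rangle$ consists of the positive integers divisible by no $p\in S\setminus A$. By Proposition 1, $h^{-1}\langle A\rangle$ consists of those divisible by no $p'$ with $p\in S\setminus A$. So it is also a monoid.

By Dirichlet's theorem, the closure of the image of $\langle A\rangle$ in $\prod_{p\in J}D_p$ is $\{z:\prod_p\chi_p(z_p)=1\}$. Applying the homeomorphism $\prod_p\theta_p^{-1}$ shows that $H$ is the closure of the image of $h^{-1}\langle A\rangle$ in $\Delta$. The closure of a submonoid is a submonoid, which proves the claim.

List $J$ as $p_1,p_2,p_3,\dots$. Each $\chi_p\circ\theta_p$ maps onto $\mu_\ell$, so there are $u,v$ with
$$(a,u,1,\mathbf 1)\in H,\qquad(b,1,v,\mathbf 1)\in H,$$
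where $\mathbf 1$ fills any remaining coordinates with $1$. By the claim, $(ab,u,v,\mathbf 1)$ and $(1,1,1,\mathbf 1)$ also lie in $H$. Hence
$$1=\frac{f(ab,u,v,\mathbf 1)\,f(1,1,1,\mathbf 1)}{f(a,u,1,\mathbf 1)\,f(b,1,v,\mathbf 1)}=\chi_{p_1}(\rho),$$
because the factors from all other coordinates cancel. This contradicts Lemma 2. ∎

*Completion of the proof.* Taking $a=b=h^{-1}(1)$ gives $h(a^2)h(1)=1$, so $h(1)=1$. Thus $g=h^{-1}$ is an automorphism of the monoid $\mathbb N$. It permutes the primes, so $g(p)=p'$ for $p\in S$. Also $|D_p|=|D'_{p'}|$. We show that $p'=p$.

Suppose $e(p)=\infty$, so that $e'(p')=\infty$. Since $(1+p)^{p^k}\to1$ in $\mathbb Z_p$, the integers $b_k=g(1+p)^{p^k}>1$ tend to $1$ in $\mathbb Z_{p'}$. For large $k$,
$$\frac{b_{k+1}-1}{b_k-1}=1+b_k+\dots+b_k^{p-1}\equiv p\pmod{p'}.$$
If $p'\ne p$, the valuation $v_{p'}(b_k-1)$ is eventually constant, which is a contradiction. So $p'=p$.

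If $e(p)<\infty$, then $p^{e(p)-1}(p-1)=(p')^{e'(p')-1}(p'-1)$. Together with the previous case, this gives
$$v_q(r-1)=v_q(r'-1)\qquad\text{for all }r\in S\text{ and all primes }q\notin\{r,r'\}.\tag{5}$$

We now use Meng's device of an auxiliary prime. Suppose $q=p'\ne p$, so that both heights are finite, and put $Q=q^{e'(q)}$. Then $Q>2$, since $Q=2$ would force $|D_p|=1$ and $p=2=q$. Choose $r\in S$ with
$$r\equiv1\pmod{p^{e(p)}},\qquad r\equiv-1\pmod Q.$$
Then $r\ne q$. Also $r\ne p$, so $r'\ne q$. Since $[r]_p=[1]_p$, Proposition 1 gives $r'=g(r)\equiv1\pmod Q$. By (5), $r\equiv1\pmod Q$, which is a contradiction.

Hence $p'=p$ for all $p\in S$. It follows that $S_{e'}=S$, and $|D_p|=|D'_p|$ gives $e'=e$. Finally, $h$ fixes $S$ pointwise, and $S$ is dense in the Hausdorff space $X_e$. So $h$ is the identity. ∎

## 4. Proof of Theorem C

We will also show that, under Dickson's conjecture, the restriction on the order or modulus of $\chi$ is unnecessary.

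Replace $\chi$ by a suitable odd power, and then by the associated primitive character. We may thus assume that $\chi$ is primitive and has $2$-power order. Its conductor is then $N=2^kN_0$, with $N_0$ odd and squarefree and $k\ne1$. Put $M=\langle\{p:\chi(p)=1\}\rangle$. Every prime with $\chi(p)\ne1$ lies in $S$. In particular, $S$ is infinite and contains the primes dividing $N$.

Let $h$ be a self-homeomorphism of $X_{S,1}$. Since $|D_p|=p-1$, Proposition 1 gives $p'=p$ and
$$p\mid a-b\iff p\mid h(a)-h(b)\qquad(p\in S).$$
So $h$ and $h^{-1}$ preserve both congruence modulo $N_0$ and the relation $|a-b|\in M$.

**Claim.** *There is $d\ge1$ with $h(a+d)\equiv h(a)\pmod N$ for all $a$.*

Assume the claim, and fix $a$. Choose a prime $u\equiv1\pmod{dN}$ so large that $h(a+u)>h(a)$. Then $h(a+u)-h(a)\in M$, so
$$\chi\bigl(h(a+1)-h(a)\bigr)=\chi\bigl(h(a+u)-h(a)\bigr)=1.$$
Since $1\in M$, we also have $|h(a+1)-h(a)|\in M$. As $\chi(-1)=-1$, it follows that $h(a+1)>h(a)$. An increasing permutation of $\mathbb N$ is the identity, so the theorem follows.

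*Proof of the claim.* If $k=0$, take $d=N$. Now let $k\ge2$, and put
$$\mathcal D=\{\delta\in N_0\mathbb Z:\ u\in M\text{ and }u+\delta\in M\text{ for infinitely many }u\}.$$
Then $a-b\in\mathcal D$ if and only if $N_0\mid a-b$ and infinitely many $n\in\mathbb N$ satisfy $|n-a|,|n-b|\in M$. Therefore
$$a-b\in\mathcal D\iff h(a)-h(b)\in\mathcal D.\tag{6}$$

Let $Z$ be the image of $\mathcal D$ modulo $N$. Elements of $M$ are odd, so $0\in Z\subseteq2N_0\mathbb Z/N\mathbb Z$. Primitivity gives $\chi(1+N/2)=-1$, so $\chi(u+N/2)=-\chi(u)$ for odd $u$. Hence $N/2\notin Z$.

If $k=2$, this shows that $Z=\{0\}$. The bounded gaps theorem supplies a positive $d\in\mathcal D$, and (6) proves the claim.

Let $k\ge3$. It suffices to show that $\mathcal D$ is a union of classes modulo $N$. Indeed, $a$ and $b$ then have the same neighbours under the relation in (6) exactly when $Z+(a-b)=Z$. The translations preserving $Z$ form a subgroup contained in $Z$. This subgroup lies in the cyclic $2$-group $N_0\mathbb Z/N\mathbb Z$ and omits its element $N/2$ of order two, so it is trivial. Thus $h$ preserves congruence modulo $N$, and $d=N$ works.

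Suppose $\chi$ is quadratic. Then $N=8N_0$ and $\chi$ is the character of $\mathbb Q(\sqrt{-2N_0})$. For $y\in\mathbb Z$ and a prime $x>|y|$ with $\chi(x)=1$, we have
$$x^2+2N_0y^2\in M.$$
This is clear for $y=0$. Otherwise each prime factor $p$ is coprime to $2N_0y$, so $-2N_0$ is a nonzero square modulo $p$.

Hence $2N_0(y^2-z^2)\in\mathcal D$ for all integers $y,z$. Every integer $j\not\equiv2\pmod4$ is a difference of two squares. Since $N/2\notin Z$, we obtain $\mathcal D=\{2N_0j:j\not\equiv2\bmod4\}$, which is a union of classes modulo $N$.

Finally, let $\chi$ be arbitrary and assume Dickson's conjecture. If $\delta\bmod N\in Z$, choose $u$ with $\chi(u)=\chi(u+\delta)=1$. Since $N$ is even, $(u+Nx)(u+\delta+Nx)$ has no fixed prime divisor. Its two factors are therefore simultaneously prime infinitely often, so $\delta\in\mathcal D$. ∎

## 5. Proof of Theorem B

We begin with a standard extension property of $p$-adic isometries.

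**Lemma 4.** *Let $A\subseteq\mathbb Z_p$ be finite, let $f\colon A\to\mathbb Z_p$ be isometric, and let $n\in\mathbb Z_p\setminus A$. The values $m\in\mathbb Z_p$ for which $n\mapsto m$ extends $f$ isometrically form a nonempty open set. By rescaling, the same holds between any two balls of equal radius.*

*Proof.* Openness is clear, and we may assume $A\ne\varnothing$. Choose $a_0\in A$ maximizing $j=v_p(n-a_0)$. The set $A\cap(a_0+p^j\mathbb Z_p)$ misses the class of $n$ modulo $p^{j+1}$, so it occupies fewer than $p$ classes modulo $p^{j+1}$. The same holds for its image $f(A)\cap(f(a_0)+p^j\mathbb Z_p)$. Any $m\in f(a_0)+p^j\mathbb Z_p$ in an unoccupied class works. ∎

**Lemma 5.** *Let $S$ be infinite. Suppose the closure of some $\Lambda\subseteq\langle T\rangle$ in $\prod_{p\in S}\mathbb Z_p^\times$ is a product $\prod_{p\in S}L_p$ of open subgroups $L_p\le\mathbb Z_p^\times$. Then $X_{S,\infty}$ has $2^{\aleph_0}$ self-homeomorphisms.*

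*Proof.* Starting from the empty map, we build an increasing sequence of finite partial injections $f$ of $\mathbb N$, always with $f(a)/a\in L_p$ for all $p\in S$.

At stage $s$, let $p$ be the $s$-th prime of $S$. Choose $k_p\ge1$ so large that $1+p^{k_p}\mathbb Z_p\subseteq L_p$ and the current domain and range each inject modulo $p^{k_p}$. Then $f$ induces a partial injection of $(\mathbb Z/p^{k_p}\mathbb Z)^\times$ that preserves each coset of the image of $L_p$. Extend it to a permutation $\sigma_p$ with the same property. From now on, we require:

$(*_p)$ *For each unit class $c$ modulo $p^{k_p}$, the map $f$ sends the points of its domain in $c$ isometrically into $\sigma_p(c)$.*

This holds for the current $f$. Now let $n$ be the least positive integer outside the domain. For each of the first $s$ primes $q\in S$ with $q\nmid n$, Lemma 4 gives a nonempty open set $O_q\subseteq nL_q$ of values for $f(n)$ that are compatible with $(*_q)$.

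The conditions $n\lambda_q\in O_q$ define a nonempty open subset of $\prod_qL_q$. This product has no isolated points, so infinitely many $\lambda\in\Lambda$ satisfy the conditions. Choose one with $n\lambda$ outside the current range, and put $f(n)=n\lambda$. All requirements are symmetric in $f$ and $f^{-1}$, so we can add the least missing point to the range in the same way. This ends stage $s$.

The union is a permutation $h$ of $\mathbb N$. For every $p\in S$ it preserves $U_p$, and both $h$ and $h^{-1}$ are local $p$-adic isometries there. Both therefore send cells to open sets, so $h$ is a homeomorphism. Every stage offers at least two values for $f(n)$, which gives $2^{\aleph_0}$ maps. ∎

*Proof of Theorem B(2).* Let $T$ have upper density $\delta>0$. For $N\in\langle S\rangle$, the primes are equidistributed in $(\mathbb Z/N\mathbb Z)^\times$, so $T$ generates a subgroup of index at most $1/\delta$. The closure of $\langle T\rangle$ in $\prod_{p\in S}\mathbb Z_p^\times$ is thus a closed subgroup of finite index, and so it is open. It contains $V=\{g:g\equiv1\bmod N\}$ for some $N\in\langle S\rangle$. Apply Lemma 5 to $\Lambda=\langle T\rangle\cap V$, which is dense in $V$. ∎

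*Proof of Theorem B(1).* Fix an integer $\kappa\ge2$, and put $m=\kappa!$. For every prime $p$, let $L_p$ be the open subgroup of $m$-th powers in $\mathbb Z_p^\times$. Since $m$ is even,
$$L_p\cong\mathbb Z/d_p\mathbb Z\times\mathbb Z_p,\qquad d_p=\frac{p-1}{\gcd(p-1,m)}.$$
Let $\bar L_p$ be the quotient of $L_p$ by its $pd_p$-th powers. It is cyclic of order $pd_p$, and every continuous character of $L_p$ of prime order factors through it.

For $i\ge1$, let $I_i$ be the set of primes in $(2^{i-1},2^i]$. The group $\prod_{p\in I_i}\bar L_p$ is generated by
$$r_i=\max_{\ell\in\mathbb P}|\{p\in I_i:\ell\mid pd_p\}|$$
elements. Now $\ell\mid d_p$ means that $p\equiv1\pmod q$, where $q=\ell^{v_\ell(m)+1}>\kappa$. Put $x=2^i$. If $q>\sqrt x$, there are at most $\sqrt x$ such primes $p\le x$. Otherwise Brun–Titchmarsh applies, with $\varphi(q)\ge\kappa/2$. Hence
$$r_i\le1+\sqrt x+\frac{8x}{\kappa\log x}.$$

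By Dirichlet's theorem, choose primes $t_{i,1},\dots,t_{i,r_i}>2^i$ such that:

* (a) for every $p\le2^{i-1}$, we have $t_{i,j}\equiv1\pmod p$, and $t_{i,j}^m$ is trivial in $\bar L_p$;
* (b) the elements $t_{i,j}^m$ generate $\prod_{p\in I_i}\bar L_p$.

Let $T$ be the set of all the $t_{i,j}$. By (a),
$$\nu_T(y)\le1+\sum_{2^{i-1}<y}r_i\ll\sqrt y+\frac{\pi(y)}\kappa,$$
with an absolute implied constant. For $\kappa$ large enough, $\nu_T(y)\le\varepsilon\pi(y)$ for all large $y$. By (1), $S$ is infinite.

Put $\Lambda=\{u^m:u\in\langle T\rangle\}$. Its closure in the profinite group $\prod_{p\in S}L_p$ is a subgroup. If this subgroup is proper, it lies in the kernel of a continuous character $\psi=\prod_p\psi_p$ of prime order, with almost all $\psi_p$ trivial. Take the largest $i$ for which some $\psi_p$ with $p\in I_i$ is nontrivial. By (a) and (b), $\psi(t_{i,j}^m)\ne1$ for some $j$, which is a contradiction. So $\Lambda$ is dense, and Lemma 5 applies. ∎

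## 6. Proofs of Theorems D and E

As in [5, §5], we build permutations one point at a time, with $0$ as an auxiliary fixed point. Here they will be $p$-adic isometries for every prime $p$ of a prescribed infinite set $S$.

A *system* is a product $F(x)=\prod_{i=1}^k(\alpha_ix+\beta_i)$ with $\alpha_i,\beta_i\in\mathbb N$. A *fixed divisor* of $F$ is a prime dividing all its values. Modulo any other prime $p$, the system has at most $\min(k,p-1)$ roots. Dickson's conjecture states that if $F$ has no fixed divisor, then its factors are simultaneously prime for infinitely many $x\in\mathbb N$.

Fix $N\in\langle S\rangle$. Call a finite partial injection $f$ of $\mathbb N_0$ *good* if $f(0)=0$ and every slope $(f(a)-f(b))/(a-b)$ is a $p$-adic unit for all $p\in S$ and is $\equiv1\pmod N$. The inverse of a good map is good.

Suppose every good map has infinitely many good extensions to each new point. Extending domain and range alternately then gives $2^{\aleph_0}$ permutations of $\mathbb N_0$ that fix $0$ and preserve $v_p(a-b)$ for all $p\in S$. These permute the cells of every $X_e$ with support $S$. So this extension property implies that $S$ is flexible.

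**Lemma 6.** *Let $f\colon A\to\mathbb N_0$ be good, and let $n\in\mathbb N_0\setminus A$. For $a\in A$, write $n-a=s_aw_a$ with $s_a\in\langle S\rangle$ and $|w_a|\in\langle T\rangle$. There are $W\in\langle S\rangle$ and $m_0\in\mathbb N$ such that the forms*
$$F_a(x)=\frac{m_0+Wx-f(a)}{s_a}$$
*have positive integer coefficients, satisfy $F_a(x)\equiv w_a\pmod N$ for all $x$, and have a product $F$ with no fixed divisor in $S$. If $x\in\mathbb N$ and $F(x)\in\langle T\rangle$, then $n\mapsto m_0+Wx$ is a good extension of $f$.*

*Proof.* Let $\Sigma$ be the finite set of $p\in S$ with $p\le|A|$ or $p\mid N\prod_as_a$. For each $p\in\Sigma$ we find $m_p\in\mathbb Z_p$ such that every $(m_p-f(a))/(n-a)$ is a unit lying in $1+N\mathbb Z_p$.

If $p\nmid N$, use Lemma 4. If $p\mid N$, choose $a_0\in A$ maximizing $v_p(n-a_0)$, and put $m_p=f(a_0)+n-a_0$. For $a=a_0$ the quotient is $1$. For $a\ne a_0$, let $\lambda$ be the slope between $a_0$ and $a$. Since $v_p(a_0-a)\ge v_p(n-a)$,
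$$\frac{m_p-f(a)}{n-a}=1+(\lambda-1)\frac{a_0-a}{n-a}\in1+N\mathbb Z_p.$$

These conditions on $m_p$ are open. Take for $W$ a high power of $\prod_{p\in\Sigma}p$, and choose $m_0>\max f$ with $m_0\equiv m_p\pmod{W\mathbb Z_p}$ for all $p\in\Sigma$. Then each $F_a$ has positive integer coefficients, and its values are $\equiv w_a\pmod N$ and coprime to the primes of $\Sigma$. For $p\in S\setminus\Sigma$, the product $F$ has at most $|A|<p$ roots modulo $p$. The last assertion holds because the new slopes are $F_a(x)/w_a$. ∎

Call $S$ *avoidable* if, for every system $F$ with no fixed divisor in $S$, some $x\in\mathbb N$ has $F(x)\in\langle T\rangle$. Translating $x$ shows that there are then infinitely many such $x$. By Lemma 6 with $N=1$, **every infinite avoidable set is flexible.**

*Proof of Theorem D(1).* Let $F$ be a system of $k$ factors with no fixed divisor in $S$. Fix $\delta>0$ with $\delta<\min(1/u_k,1/4)$ and $4kC_k\delta<c_k$. Along some sequence $X\to\infty$,
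$$\sum_{p\in S,\ X^\delta<p\le X}\frac1p\longrightarrow0.\tag{7}$$
Otherwise, summing over consecutive intervals of this form would give $\sum_{p\in S,\,p\le x}1/p\gg\log\log x$. We work along such a sequence.

Put $w=X^\delta$. For $p\in S$ with $p\le w$, let $\Omega_p$ be the set of roots of $F$ modulo $p$, and let $V=\prod(1-|\Omega_p|/p)$ over these primes. Let $\mathcal A$ be the set of integers $x\in(0,X]$ that avoid all these $\Omega_p$. By Brun's sieve, $|\mathcal A|\ge c_kXV$. We discard two kinds of elements.

First, discard $x$ if some $p\in S$ with $w<p\le X/w$ divides $F(x)$. For a given $p$, such $x$ lie in at most $k$ classes modulo $p$. Each class is parametrized by an interval of length $X/p\ge w$, so it contains at most $C_kXV/p$ elements of $\mathcal A$. By (7), we discard $o(XV)$ elements.

Second, discard $x$ if some factor $\alpha_ix+\beta_i$ has a prime divisor larger than $X/w$. For large $X$ the cofactor is less than $w^2$, so $\alpha_ix+\beta_i$ has no prime divisor in $(w^2,\sqrt X]$. This excludes one class modulo each prime in that range. By the upper bound sieve and Mertens' theorem, the number discarded is at most
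$$kC_kXV\prod_{w^2<p\le\sqrt X}\Bigl(1-\frac1p\Bigr)=(4kC_k\delta+o(1))XV.$$

Some $x\in\mathcal A$ remains, and $F(x)$ has no prime divisor in $S$. So $S$ is avoidable. ∎

*Proof of Theorem D(2) and D(3).* Let $F$ be any system, with $k$ factors. For $x\in\mathbb N$, call the set of prime divisors of $F(x)$ that are not fixed divisors a *witness* for $F$. If $T$ contains a witness for every system, then $S$ is avoidable.

Apply the lower bound sieve to the roots of $F$ modulo all primes $p\le z$ that are not fixed divisors. It gives a positive integer $x\le z^{u_k}$ whose witness consists of primes larger than $z$. For large $z$ we have $F(x)\le z^{ku_k+1}$, so this witness has at most $b(F)=ku_k+1$ elements.

Each $F$ therefore has an infinite sequence of pairwise disjoint witnesses of bounded size. So containing a witness for $F$ is a dense open condition on $T$, and it has probability one. There are countably many systems and countably many finite sets $S$. This proves (2).

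For (3), we may assume $g(x)\le\log x$. Enumerate the systems as $F^{(1)},F^{(2)},\dots$, and choose $z_1<z_2<\cdots$ with $g(z_j)\ge\sum_{i\le j}b(F^{(i)})$. For each $j$, choose a witness for $F^{(j)}$ with at most $b(F^{(j)})$ elements, all larger than $z_j$. Let $T$ be their union. Then $|T\cap[1,x]|\le g(x)$ for all $x$, and $S$ is infinite and avoidable. ∎

*Proof of Theorem E.* Let $H$ be the subgroup generated by $R$. If $-1\notin H$, some character modulo $N$ is trivial on $H$ and has $\chi(-1)=-1$. Section 4 then shows that $X_{S,1}$ is rigid.

Suppose $-1\in H$, and fix $c\in R$. Note that $S$ is infinite and $N\in\langle S\rangle$. In the setting of Lemma 6, every $w_a$ lies in $H$ modulo $N$. We must find infinitely many $x$ with $F(x)\in\langle T\rangle$.

Let $T_0=T\cap[1,|A|]$, and let $b_a$ be the largest divisor of $F_a(0)$ in $\langle T_0\rangle$. Since $R$ generates $H$, Dirichlet's theorem gives pairwise coprime squarefree integers $d_a\in\langle T\rangle$ with
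$$b_ad_ac\equiv w_a\pmod N,$$
all of whose prime factors exceed $|A|$ and $\max f$. None of these prime factors divides two of the values $F_a(x)$ at once, because $s_aF_a-s_{a'}F_{a'}=f(a')-f(a)$.

Let $T_1$ consist of $T_0$ and the prime factors of the $d_a$. The leading coefficients of the $F_a$ lie in $\langle S\rangle$. So the Chinese remainder theorem gives a progression $x=x_0+Qy$, with $Q$ a high power of $\prod_{t\in T_1}t$, on which the largest divisor of $F_a(x)$ in $\langle T_1\rangle$ is exactly $b_ad_a$ for every $a$.

The forms $F_a(x_0+Qy)/(b_ad_a)$ have integer coefficients, and their values are $\equiv c\pmod N$. Their product has no fixed divisor:

* primes of $T_1$ divide none of its values;
* primes of $S$ are coprime to $Q$ and are not fixed divisors of $F$;
* all other primes exceed $|A|$ and divide no leading coefficient.

By Dickson's conjecture, these forms are simultaneously prime for infinitely many $y$. Those primes lie in $T$, so $F(x)\in\langle T\rangle$. Hence $S$ is flexible.

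Finally, if $S$ has density below $1/2$, then $|R|>\varphi(N)/2$, so $H$ is the whole group and contains $-1$. Density $1/2$ is attained by Theorem C. ∎

## References

1. T. Banakh, D. Spirito and S. Turek, *The Golomb space is topologically rigid*, Comment. Math. Univ. Carolin. 62 (2021); arXiv:1912.01994.
2. T. Banakh, Y. Stelmakh and S. Turek, *The Kirch space is topologically rigid*, Topology Appl. 304 (2021), 107782.
3. W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh, *Consecutive primes in tuples*, Acta Arith. 167 (2015); arXiv:1311.7003.
4. H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.
5. Y. Meng, *Rigidity and homeomorphism groups of arithmetic progression topologies*, arXiv:2611.37289 (2026).
6. H. L. Montgomery and R. C. Vaughan, *The large sieve*, Mathematika 20 (1973), 119–134.
7. D. Spirito, *The Golomb topology on a Dedekind domain and the group of units of its quotients*, Topology Appl. 273 (2020); arXiv:1906.09922.
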